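# p-adic multiple zeta values are linear combinations of special values of p-adic multiple L-functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Furusho, Komori, Matsumoto and Tsumura expressed the values of their $p$-adic multiple $L$-functions at positive integers through $p$-adic multiple polylogarithms at roots of unity. We prove the converse for the twisted $L$-functions: the two families span the same space in every weight and depth. Consequently every $p$-adic multiple zeta value is a finite linear combination of such $L$-values. We also solve their problem on the limit $c\to1$ and evaluate the limit at all integer points.

## 1. Introduction

Fix a prime $p$. For $x=(x_1,\dots,x_r)$ put $n_j=n_j(x)=x_1+\dots+x_j$ and $\mathbf n^{-\mathbf k}=\prod_j n_j^{-k_j}$. An index $\mathbf k\in\mathbb N^r$ has depth $r$ and weight $\sum k_j$. Call a root of unity $\eta\in\mathbb C_p$ *regular* if $\eta\notin\mu_{p^\infty}$, that is, if $|1-\eta|=1$.

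For $|z-1|\ge1$ let $\mathfrak m_z(a+p^N\mathbb Z_p)=z^a/(1-z^{p^N})$, $0\le a<p^N$, be Koblitz's measure. Let $(\mathbb Z_p^r)'$ be the set where all $n_j$ are units, and let $\omega$ be the Teichmüller character. For regular $\eta_1,\dots,\eta_r$ put
$$L_p(\mathbf s;\omega^{\mathbf k};\boldsymbol\eta)=\int_{(\mathbb Z_p^r)'}\prod_j\langle n_j\rangle^{-s_j}\omega^{k_j}(n_j)\prod_j d\mathfrak m_{\eta_j}(x_j).$$
The function $L_{p,r}(\mathbf s;\omega^{\mathbf k};1,\dots,1;c)$ of [FKMT] is the sum of these over $\eta_j\in\mu_c\setminus\{1\}$. Put also
$$\mathrm{Li}_{\mathbf k}(z_1,\dots,z_r)=\sum_{x\in\mathbb N^r}z_1^{x_1}\cdots z_r^{x_r}\,\mathbf n^{-\mathbf k}.$$
For regular $\eta_j$, let $\mathrm{Li}_{\mathbf k}(\boldsymbol\eta)$ be the value at $z=1$ of the Coleman function $\mathrm{Li}_{\mathbf k}(\eta_1z,\dots,\eta_rz)$.

Let $K=\mathbb Q(\mu_{p^\infty})$. Define subspaces of $\mathbb C_p$ by
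$$\mathcal L_{w,r}=\operatorname{span}_K\{L_p(\mathbf k;\omega^{-\mathbf k};\boldsymbol\eta)\},\qquad \mathcal P_{w,r}=\operatorname{span}_K\{\mathrm{Li}_{\mathbf k}(\boldsymbol\eta)\},$$
where $\mathbf k$ has weight $w$ and depth at most $r$, and all $\eta_j$ are regular.

### Known results

- In depth one, Coleman [C] proved $L_p(k,\omega^{1-k})=(1-p^{-k})\zeta_p(k)$.
- The main theorem of [FKMT] (Theorem 3.41) is proved one twist at a time. It gives $\mathcal L_{w,r}\subset\mathcal P_{w,r}$. It was extended to arbitrary integer indices in [FKMT2].
- Furusho and Jarossay [FJ1] expanded the values of $L_{p,r}$ as infinite series of cyclotomic multiple harmonic values. Fan [Fa] made the coefficients explicit.
- There are formulas for $p$-adic multiple zeta values in terms of multiple harmonic sums and their variants [J, FJ2].

Coleman's formula can be read in both directions, whereas its higher-depth versions only express $L$-values through other quantities. To my knowledge it was not known whether the $L$-functions recover the polylogarithms, or Furusho's $p$-adic multiple zeta values $\zeta_p(\mathbf k)$ [F].

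### New results

**Theorem 1.** *For every $p$, $w$ and $r$, we have $\mathcal L_{w,r}=\mathcal P_{w,r}$.*

**Theorem 2.** *Every $p$-adic multiple zeta value $\zeta_p(\mathbf k)$ of weight $w$ lies in $\mathcal L_{w,w}$. Moreover it is a finite $\mathbb Q$-linear combination of integrals*
$$\int_U\mathbf n^{-\mathbf l}\,d\mathfrak m_{\eta_1}\cdots d\mathfrak m_{\eta_s},$$
*where $\mathbf l\in\mathbb N^s$ has weight $w$, $U\subset(\mathbb Z_p^s)'$ is a residue class modulo a power of $p$, and the $\eta_j\ne1$ have order prime to $p$.*

These theorems use the individual twists, with roots of unity of auxiliary orders. The proof does not give the coefficients in closed form.

The last result removes the parameter $c$ and answers the problem posed at the end of [FKMT, §1]. For $\mathbf l\in\mathbb Z^r$ let $\ell_{\mathbf l}(z)$ be the overconvergent continuation of $\sum z^{n_r}\mathbf n^{-\mathbf l}$, summed over $0<n_1\le\dots\le n_r$ prime to $p$.

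**Theorem 3.** *For all $\mathbf k\in\mathbb Z^r$ and $\boldsymbol\gamma\in\mathbb Z_p^r$, the limit*
$$\zeta_p^{\rm des}(\mathbf s;\omega^{\mathbf k};\boldsymbol\gamma)=\lim_{c\to1}(c-1)^{-r}L_{p,r}(\mathbf s;\omega^{\mathbf k};\boldsymbol\gamma;c)$$
*exists and is rigid analytic on $|s_j|<qp^{-1/(p-1)}$, where $q=p$ for odd $p$ and $q=4$ for $p=2$.*

*Define finitely many integers $d_{i,\mathbf l}$ by*
$$\prod_j(1+x_j\partial_{x_j}+x_jT)\,\mathbf n^{-\mathbf k}=\sum d_{i,\mathbf l}T^i\mathbf n^{-\mathbf l}.$$
*Then $\sum d_{i,\mathbf l}(\log z)^i\ell_{\mathbf l}(z)$ extends analytically from an annulus $\delta<|z-1|<1$ to the disc $|z-1|<1$. Its value at $1$ is $\zeta_p^{\rm des}(\mathbf k;\omega^{-\mathbf k};1,\dots,1)$.*

### Method

The Frobenius map removes from $\mathrm{Li}_{\mathbf k}$ the terms in which *all* $n_j$ are divisible by $p$. An $L$-value sees only the terms in which *none* is. Changes of variables that repair the mixed terms can create non-regular twists, for which there is no measure.

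We localize this problem on an adelic space (§5). On the locus where it persists, we show that the obstruction is both invariant under certain dilations and polynomial in the dilation factor without constant term (§6). Hence it vanishes.

The symbols of §4 and their duality come from Charlton, Radchenko and Rudenko [CRR]. Lemma 7 is a form of the decomposition relations of Kupers, Rudenko and Sierra [KRS]. We prove what we need of both.

## 2. Standard tools

**Coleman integration** [C; F, §2]. Fix a branch of $\log$. On $\mathbb P^1$ minus finitely many residue discs, the Coleman functions form an algebra containing the overconvergent functions. Primitives exist and are unique up to a constant, and the identity principle holds. Coleman functions pull back under $z\mapsto z^N,\ \eta z,\ 1/z,\ 1-z$.

Our functions have expansions at $0$ in $\mathbb C_p[[z]][\log z]$, and $\int_0^z$ denotes the primitive with zero constant term. Iterated integrals are written with the innermost form first. They satisfy the shuffle formula.

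With $\theta_0=dz/z$ and $\theta_\eta=\eta\,dz/(1-\eta z)$, we have
$$\mathrm{Li}_{\mathbf k}(\boldsymbol\eta z)=\int_0^z\theta_{\eta_1}\theta_0^{k_1-1}\cdots\theta_{\eta_r}\theta_0^{k_r-1}.$$
Initial forms $\theta_0$ can be removed by shuffling, since $\log1=0$. Hence:

> (∗) An iterated integral from $0$ to $1$ of $w$ forms $\theta_0$ or $\theta_\eta$ ($\eta$ regular), at most $r$ of them of the second kind, lies in $\mathcal P_{w,r}$.

**Amice's theorem** [A]. The functions on $\mathbb Z_p^r$ that are analytic on each coset of $p^e\mathbb Z_p^r$ form a Banach space with orthonormal basis $\prod_j\lfloor m_j/p^e\rfloor!\binom{x_j}{m_j}$. In particular their Mahler coefficients decay exponentially.

**Ree's theorem** [R, Ch. 3]. In each positive degree of a free associative $\mathbb Q$-algebra, the Lie elements are the orthogonal complement of the shuffle products of nonempty words.

## 3. Cut-off polylogarithms

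A locally constant function $\phi:\mathbb Z_p^r\to K$ is a finite sum $\sum_\rho\hat\phi(\rho)\rho^x$, with $\rho\in\mu_{p^\infty}^r$ and $\hat\phi(\rho)\in K$. Put
$$\mathrm{Li}^\phi_{\mathbf k}(\mathbf z)=\sum_{x\in\mathbb N^r}\phi(x)\mathbf z^x\mathbf n^{-\mathbf k}=\sum_\rho\hat\phi(\rho)\mathrm{Li}_{\mathbf k}(\rho\mathbf z).\tag{1}$$
Call $\phi$ *good* if it vanishes on every hyperplane $n_j=0$.

**Lemma 4.** *Let $\phi$ be good and let $\mathbf k$ have weight $w$.*

*(a) $\mathrm{Li}_{\mathbf k}^\phi$ is a power series in the $Y_j=z_j/(1-z_j)$ converging on a polydisc of radius $>1$. For $|z_j-1|\ge1$, with $\mathfrak m_0=\delta_0$ and $\mathfrak m_\infty=0$,*
$$\mathrm{Li}_{\mathbf k}^\phi(\mathbf z)=\int\phi\,\mathbf n^{-\mathbf k}\prod_jd(\mathfrak m_{z_j}-\delta_0).$$

*(b) If $s$ of the $z_j$ are regular roots of unity and the others are $0$ or $\infty$, this value lies in $\mathcal P_{w,s}$.*

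*(c) $\mathcal L_{w,r}$ is spanned by the values $\mathrm{Li}^\phi_{\mathbf k}(\boldsymbol\eta)$ of depth $s\le r$, with $\phi$ supported in $(\mathbb Z_p^s)'$ and the $\eta_j$ regular. In particular $\mathcal L_{w,r}\subset\mathcal P_{w,r}$.*

*Proof.* The function $\phi\,\mathbf n^{-\mathbf k}$ is locally analytic. Expand it in the products $\prod_j\binom{x_j-1}{m_j}$. Then (a) follows from Amice's theorem, because $\sum_{x\ge1}\binom{x-1}{m}z^x$ and $\int\binom{x-1}{m}d(\mathfrak m_z-\delta_0)$ both equal $(z/(1-z))^{m+1}$.

Setting $x_1=0$ kills the integrand. Setting $x_j=0$ for $j>1$ gives an integrand of the same kind and weight in one variable fewer. So (b) reduces to the case where all $z_j$ are regular. There it follows from (1) on the line $\mathbf z=\boldsymbol\eta z$ and the identity principle. The same observation, together with $\rho^x\mathfrak m_\eta=\mathfrak m_{\rho\eta}$, gives (c). ∎

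**Lemma 5.** *$\mathcal L_{w,r}\,\mathcal L_{w',r'}\subset\mathcal L_{w+w',r+r'}$.*

*Proof.* Take generators $\mathrm{Li}^\phi_{\mathbf k}(\boldsymbol\eta)$ and $\mathrm{Li}^{\phi'}_{\mathbf k'}(\boldsymbol\eta')$ as in Lemma 4(c), say of depths $r$ and $r'$. Choose $N$ prime to $p$ with all $(\eta'_j)^N\in\mu_{p^\infty}$. We have
$$\mathrm{Li}^\phi_{\mathbf k}(\boldsymbol\eta z^N)=N^{w-r}\sum_{\boldsymbol\epsilon^N=\boldsymbol\eta}\mathrm{Li}^{\phi(\cdot/N)}_{\mathbf k}(\boldsymbol\epsilon z).$$
All the roots $\epsilon_i$, $\eta_j'$ and $\epsilon_i\eta'_j$ are regular.

Multiply by $\mathrm{Li}^{\phi'}_{\mathbf k'}(\boldsymbol\eta'z)$ and split the sum according to the relative order of the $n_i$ and $n'_j$, allowing ties. Each piece is a series (1) whose cut-off is supported where all partial sums are units. Its arguments are among $\epsilon_iz$, $\eta'_jz$ and $\epsilon_i\eta'_jz^2$. Evaluate at $z=1$. ∎

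## 4. Symbols

Let $V=\mathbb Q^r$. A *frame* $\mathbf L=[L_1|\cdots|L_r]$ is an ordered decomposition of $V$ into lines. We consider finite $\mathbb Q$-linear combinations $G=\sum G[\mathbf L]\,\mathbf L$. Write $\equiv$ for congruence modulo shuffle products of nonempty words of lines. Such a congruence holds separately for each unordered set of lines.

Call $G$ *integrable* if
$$\sum_{L'\subset P,\ L'\ne L}\bigl(G[\cdots|L|L'|\cdots]-G[\cdots|L'|L|\cdots]\bigr)=0\tag{2}$$
for every line $L$, every plane $P\supset L$, every pair of adjacent positions and every choice of the other lines.

For independent vectors $v=(v_1,\dots,v_s)$, put $v_{s+1}=0$, and let $\hat v_j$ be $v$ with $v_j$ omitted. Define $S(\emptyset)=1$ and
$$S(v)=\sum_{j=1}^s[S(\hat v_j)\,|\,v_j-v_{j+1}]-\sum_{j=2}^s[S(\hat v_j)\,|\,v_j-v_{j-1}],\tag{3}$$
where a vector stands for its line.

For a basis $v$ and $x=\sum x_jv_j$, put $n_j^v(x)=x_1+\dots+x_j$ and $n^v_0=0$. Let $R(v)=\{v_i-v_j:1\le i\ne j\le r+1\}$. We will use the following observation.

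> (∗∗) If $x=x'+t(v_j-v_{j\pm1})$ with $x'$ in the span of $\hat v_j$, then $t=x_j$. The partial sums of $x'$ in the basis $\hat v_j$ are those of $x$ with one omitted.

By induction, each word in (3) is a basis of the lattice $\mathbb Zv$ made of elements of $R(v)$, and its coordinate forms are differences $n_i^v-n_j^v$.

**Lemma 6.** *$S(v)$ is integrable.*

*Proof.* By induction only the last two positions need checking. Apply (3) twice. The tensor multiplying $S(v\setminus\{v_i,v_j\})$ is symmetric if $|i-j|>1$.

Otherwise let $a,b,c,d$ be consecutive indices with $\{i,j\}=\{b,c\}$. Write $ab$ for the line of $v_a-v_b$, read as zero if $a=0$. The tensor is
$$(cd-ac)\otimes(bc-ab)+(bd-ab)\otimes(cd-bc).$$
Its antisymmetrization is $\tau_{abc}-\tau_{bcd}$, where $\tau_{abc}=ab\wedge bc+bc\wedge ac+ac\wedge ab$. Each $\tau$ is a cycle on three coplanar lines, so it satisfies (2). ∎

For $0\ne\lambda\in V^*$, let $\pi_\lambda$ delete the frames having a line in $\ker\lambda$. For a surviving frame $\mathbf L$, let $\mathbf L^\lambda$ be the basis with $v_i\in L_i$ and $\lambda(v_i)=1$.

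For $0\ne\alpha\in V$, write $\alpha=\sum\alpha_i$ with $\alpha_i\in L_i$. Let $\pi_\alpha$ delete the frames in which some $\alpha_i=0$. For a surviving frame put
$$\mathbf L^\alpha=(\alpha_1+\dots+\alpha_r,\ \dots,\ \alpha_1+\alpha_2,\ \alpha_1).$$

**Lemma 7.** *Let $G$ be integrable, and let $\star$ be $\lambda$ or $\alpha$. If $\pi_\star G\equiv\sum c_{\mathbf L}\mathbf L$, a sum over surviving frames, then $G\equiv\sum c_{\mathbf L}S(\mathbf L^\star)$.*

*Proof.* In both cases $\pi_\star S(\mathbf L^\star)=\mathbf L$, by induction from (3). Indeed, for $\lambda$ only the last letter $v_r$ survives, and for $\alpha=v_1$ only the last letter $v_1-v_2$ survives. So it suffices to show that $\pi_\star G\equiv0$ implies $G\equiv0$.

Take $\star=\lambda$. By Ree's theorem we must show that $G$ is orthogonal to every Lie monomial in the lines of a frame. We use induction on the number of these lines in $\ker\lambda$. If there are none, this is the hypothesis.

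Otherwise, some line of the frame is still outside $\ker\lambda$, and the left-normed brackets beginning with that line span the multilinear Lie elements. In such a bracket, apply the Leibniz rule to the first letter $L'\subset\ker\lambda$. This gives a sum of monomials each containing a bracket $[L,L']$ with $L\not\subset\ker\lambda$. By (2), the pairing with $G$ is unchanged if we replace $[L,L']$ by $-\sum[L,L'']$, summed over the other lines $L''$ of $L+L'$. Only finitely many terms contribute, and no $L''$ lies in $\ker\lambda$. The induction hypothesis applies.

For $\star=\alpha$, pass to dual frames. Within a plane, duality sends $(L,L')$ to $(L'^\perp,L^\perp)$, so it preserves (2). It turns $\pi_\alpha$ into the projection attached to the linear form $\alpha$ on $V^*$. ∎

The next lemma is a Lie form of Spitzer's factorization.

**Lemma 8.** *Attach to distinct letters $L_1,\dots,L_r$ elements $a_1,\dots,a_r$ of a $\mathbb Q$-vector space, with $\sum a_i\ne0$. Modulo shuffles, $[L_1|\cdots|L_r]$ is a combination of those permuted words whose partial sums $a_{\sigma(1)}+\dots+a_{\sigma(j)}$ are all nonzero.*

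*Proof.* After applying a linear form we may assume $a_i\in\mathbb Q$ and $\sum a_i>0$. Grade the free Lie algebra $\mathfrak g$ on the letters by $\deg L_i=a_i$. By Poincaré–Birkhoff–Witt,
$$U(\mathfrak g)=\mathfrak g_{\le0}U(\mathfrak g)\oplus U(\mathfrak g_{>0}).$$
A nonempty word of degree $\le0$ lies in the first summand. Hence so does every word with such a prefix. A multilinear Lie element lies in $\mathfrak g_{>0}$, so it vanishes if it is supported on those words. Dualize by Ree's theorem. ∎

## 5. Polylogarithms modulo L-values as distributions

We prove Theorem 1 by induction on $r$, the case $r=0$ being trivial. Assume it in all depths $<r$, and fix $w=r+m$ with $m\ge0$. Put $Q=\mathbb C_p/\mathcal L_{w,r}$. By induction and Lemma 5,
$$\mathcal P_{w,r-1}\quad\text{and}\quad\mathcal P_{w',s}\,\mathcal P_{w-w',r-s}\ \ (0<s<r)\quad\text{vanish in }Q.\tag{4}$$
Let $E$ be the space of homogeneous polynomials of degree $m$ in $u\in V$ with coefficients in $Q$.

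**The space.** Let $\mu'$ be the group of roots of unity of order prime to $p$. Put
$$X=\operatorname{Hom}(V,\mu_\infty)=X_p\times X',\qquad X_p=\operatorname{Hom}(V,\mu_{p^\infty}),\quad X'=\operatorname{Hom}(V,\mu').$$
This group is locally compact. The *boxes* $[e,\boldsymbol\eta]=\{\chi:\chi(e_i)=\eta_i\}$, for $e$ a basis of $V$, form a base of compact open sets.

For $\xi\in X'$, let $B(\xi)$ be the largest subspace of $V$ on which $\xi$ is trivial. For a fixed vector $y$, the condition $y\notin B(\xi)$ is open in $\xi$. It holds exactly when $\xi(y/N)\ne1$ for some $N$ prime to $p$.

A *distribution* is a $K$-linear map from locally constant, compactly supported $K$-valued functions to $E$. A distribution that vanishes near every point is zero.

**The distributions.** Put $\Omega(t;u)=t^{-u}\,dt/(1-t)$, where $t^{-u}=\exp(-u\log t)$ is a formal series in $u$. Since $\log$ kills roots of unity,
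$$\Omega(t;u)=\sum_{s^N=t}\Omega(s;Nu),\qquad\Omega(t;u)=\Omega(t^{-1};-u)-t^{-u}\frac{dt}t.\tag{5}$$
For regular $\eta_i$ and nonzero integers $b_i$, consider
$$\int_0^1\Omega(\eta_1z^{b_1};u_1)\cdots\Omega(\eta_sz^{b_s};u_s).\tag{6}$$
Expand by (5) and shuffle in the powers of $\log z$. By (∗), the coefficients of degree $m'$ lie in $\mathcal P_{s+m',s}$. If one form is replaced by $z^{-b_iu_i}dz/z$, they lie in $\mathcal P_{s+m',s-1}$.

Fix $0\ne h\in V^*$ and a frame $\mathbf L$. If some $L_i\subset\ker h$, put $Z_h(\mathbf L)=0$ on all of $X$. Otherwise take $0\ne e_i\in L_i$ and regular $\eta_i$. Let $Z_h(\mathbf L)([e,\boldsymbol\eta])\in E$ be the degree $m$ part of (6), with
$$s=r,\qquad u=\sum u_ie_i,\qquad b_i=Nh(e_i).$$
Here $N$ is any positive integer clearing denominators. The result is independent of $N$, by the substitution $z\mapsto z^N$.

The first identity in (5) gives additivity when $e_i$ is divided by a positive integer. The second, with (4), gives invariance under $(e_i,\eta_i)\mapsto(-e_i,\eta_i^{-1})$. So $Z_h(\mathbf L)$ is a well-defined distribution on the open set where no $L_i$ lies in $B(\xi)$.

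Extend linearly. Then $Z_h(G)$ is defined wherever every line of $G$ lying in $B(\xi)$ lies in $\ker h$. By the shuffle formula and (4),
$$G\equiv0\ \Longrightarrow\ Z_h(G)=0.\tag{7}$$
Put $W(v,\xi)=\operatorname{span}(R(v)\cap B(\xi))$. Then $Z_h(S(v))$ is defined near $\xi$ whenever $h(W(v,\xi))=0$.

**Fourier transform at $p$.** Write $V_p=V\otimes\mathbb Q_p$, and likewise for subspaces. Fix a $\mathbb Q$-valued Haar measure on $X_p$. The map $\psi\mapsto\int\psi(\rho)\rho(x)\,d\rho$ identifies test functions on $X_p$ with test functions on $V_p$. From now on we regard $Z_h(G)$ as a distribution on an open subset of $V_p\times X'$.

Explicitly, let $\phi=\sum\hat\phi(\rho)\rho^x$ on $\mathbb Z_pv$, extended by zero, and let $\eta_j\in\mu'$. Then
$$\phi\otimes1_{\{\xi\,:\,\xi(v_j)=\eta_j\ \forall j\}}\quad\text{corresponds to}\quad\kappa_v\sum_\rho\hat\phi(\rho)1_{[v,\rho\boldsymbol\eta]},\qquad\kappa_v\in\mathbb Q^\times.\tag{8}$$
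Let $g\in GL(V)$ act on $X'$ by $\xi\mapsto\xi\circ g^{-1}$. If $h\circ g=h$ and $|\det g|_p=1$, the definition gives
$$Z_h(gG)(gU)(gu)=Z_h(G)(U)(u).\tag{9}$$

**Lemma 9.** *Suppose $v_j\notin B(\xi)$ and $n_j^v(a)\ne0$ for $1\le j\le r$. Near $(a,\xi)\in V_p\times X'$, the distribution $Z_h(S(v))$ is the same for all $h\ne0$ with $h(W(v,\xi))=0$. It vanishes near $(a,\xi)$ if all $n_j^v(a)$ are units.*

*Proof.* Divide $v$ by a positive integer so that $a\in\mathbb Z_pv$ and $\xi(y)\ne1$ for all $y\in R(v)\setminus B(\xi)$. This does not change $S(v)$. In the unit case the integer can be taken prime to $p$.

The test functions supported near $(a,\xi)$ are spanned by functions (8) for the bases $v/N$, $p\nmid N$. Rename such a basis $v$. Then $\phi$ is good, and in the unit case it is supported in $(\mathbb Z_p^r)'$. Each $\eta_j$ is regular, and so is $\eta_i/\eta_j$ whenever $h(v_i)\ne h(v_j)$.

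Put
$$F(\mathbf z;u)=\sum_{x\in\mathbb N^r}\frac{\mathbf z^{x-u}}{\prod_jn_j(x-u)}=\mathbf z^{-u}\sum_{\mathbf k}\mathrm{Li}_{\mathbf k}(\mathbf z)\prod_jn_j(u)^{k_j-1},$$
and $F^\phi(\mathbf z;u)=\sum_\rho\hat\phi(\rho)F(\rho\mathbf z;u)$. We claim that $Z_h(S(v))$ takes on (8) the value $\kappa_vF^\phi(\boldsymbol\eta;u)$, read in degree $m$. By Lemma 4, this proves both assertions.

Put $z_{r+1}=1$ and $t_j=z_j/z_{j+1}$, so that $\mathbf z^x=\prod t_j^{n_j(x)}$. The operator $t_j\partial/\partial t_j$ removes the $j$-th denominator of $F$. Summing the resulting geometric series in $n_j$ gives Goncharov's differential equation:
$$dF=\sum_{j=1}^rF(\hat{\mathbf z}_j;u^{j,+})\,\Omega(z_j/z_{j+1};u_j)-\sum_{j=2}^rF(\hat{\mathbf z}_j;u^{j,-})\,\Omega(z_j/z_{j-1};u_j).\tag{10}$$
Here $u^{j,\pm}=u-u_j(v_j-v_{j\pm1})$, written in the basis $\hat v_j$. This is the same recursion as (3).

For $F^\phi$, group the terms by $\sigma=\rho_j/\rho_{j\pm1}$. The term $(j,\pm)$ becomes
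$$\sum_\sigma F^{\phi_\sigma}(\hat{\mathbf z}_j;u^{j,\pm})\,\Omega(\sigma z_j/z_{j\pm1};u_j),$$
where $\phi_\sigma(x')$ is the mean over $t\in\mathbb Z_p$ of $\sigma^{-t}\phi(x'+t(v_j-v_{j\pm1}))$. By (∗∗), each $\phi_\sigma$ is good.

Remove the factor $\mathbf z^{-u}$ and clear denominators. The coefficient of each $dt_j$ then becomes an identity of power series in the $Y_i$. So it holds throughout the polydisc of Lemma 4(a).

Scale $h$ so that $b_j=h(v_j)\in\mathbb Z$, and restrict to the curve $z_j=\eta_jz^{b_j}$. The terms with $b_j=b_{j+1}$ disappear, because there $dt_j=0$. By Lemma 4(a), all remaining functions are Coleman functions of $z$. Neither they nor the remaining forms are singular in the residue disc of $1$.

Integrate the differential equation repeatedly from $0$. This writes $F^\phi(\boldsymbol\eta;u)$ as a sum, over $0\le s\le r$, of terms of the form
$$(\text{constant term at }z=0\text{ of a good }F^{\phi'}\text{ of depth }s)\times(\text{an integral (6) of length }r-s).$$
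At $z=0$ each $z_j$ is $0$, $\infty$ or $\eta_j$, so Lemma 4(b) applies to the constant terms.

- For $0<s<r$, the degree $m$ part vanishes in $E$ by (4).
- For $s=r$, some $b_j\ne0$, so the coefficients lie in $\mathcal P_{w,r-1}$ and again vanish.
- The terms with $s=0$ add up to $\sum_\rho\hat\phi(\rho)Z_h(S(v))([v,\rho\boldsymbol\eta])$, because every word in (3) is a basis of $\mathbb Zv$.

This proves the claim. ∎

## 6. The vanishing theorem

**Proposition 10.** *Let $h\ne0$, $h(W(v,\xi))=0$ and $0\ne a\in V_p$. Then $Z_h(S(v))$ vanishes near $(a,\xi)$.*

*Proof.* Write $B=B(\xi)$ and $W=W(v,\xi)$.

**Step 1: all $v_j\notin B$ and all $n_j^v(a)\ne0$.**

By Lemma 9 we may replace $h$ by a nonzero form vanishing on $B$. Then $Z_h(G)$ is defined near $\xi$ for every $G$.

Choose $\alpha\in V$ with $|\ell(\alpha)|_p=|\ell(a)|_p$ for all forms $\ell=n_i^v-n_j^v$, $0\le j<i\le r$. To do so, approximate $a$ inside the rational subspace cut out by those $\ell$ that vanish at $a$. Adding $p^Mv_1$ for large $M$ preserves these conditions, so we may also assume $\alpha\notin B$.

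Apply Lemma 8 to each frame of $\pi_\alpha S(v)$, using the classes of the $\alpha_i$ in $V/B$. By Lemma 7, $S(v)$ is congruent to a combination of symbols $S(v')$ with all $v'_j\notin B$. The forms $n_j^{v'}$ are the coordinates in the basis $(\alpha_i)$. Each is therefore $\ell/\ell(\alpha)$ for one of the forms $\ell$, so $n_j^{v'}(a)$ is a unit. Lemma 9 and (7) finish this case.

**Step 2: $a\notin W_p$.**

Choose $\lambda\in V^*$ with $\lambda(W)=0$ and $\lambda(a)\ne0$. Require also that $\lambda$ be nonzero on each of the finitely many lines not in $W$ of the form $B\cap(L+L')$, where $L,L'$ occur in $S(v)$.

Apply Lemma 8 to each frame $\mathbf L$ of $\pi_\lambda S(v)$, using the coordinates of $a$ in the basis $\mathbf L^\lambda$. Their sum is $\lambda(a)\neq0$. By Lemma 7, $S(v)$ is congruent to a combination of symbols $S(v')$ with all $n_j^{v'}(a)\ne0$.

Each $v'_j$ is a multiple of an element of $R(v)\setminus W$, so $v'_j\notin B$. If $v'_i-v'_j\in B$, then $\lambda$ kills it, so it lies in $W$ by the choice of $\lambda$. Thus $W(v',\xi)\subset W\subset\ker h$, and Step 1 applies to $v'$.

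**Step 3: the general case.**

We use induction on $d=\dim W$. Step 2 covers $d=0$. Let $d>0$, and note that $d<r$ since $h(W)=0$. Put
$$O=\{\xi':R(v)\cap B(\xi')\subset W\},\qquad W^\perp=\{\xi':W\subset B(\xi')\},\qquad\Sigma=W_p\times W^\perp.$$
The set $O$ is an open neighbourhood of $\xi$. Fix a compact open $U_0\subset(V_p\setminus0)\times O$ and put $C=U_0\cap\Sigma$. We will show that $Z_h(S(v))(U_0)=0$.

Let $\Gamma\subset GL(V)$ be the group of maps that are scalar on $W$ and trivial on $V/W$. It preserves $h$ and fixes $W^\perp$ pointwise. For $g\in\Gamma$, the distribution $Z_h(S(gv))$ is defined on $(V_p\setminus0)\times gO$, an open set containing $C$. On this set it is supported on $\Sigma$. Indeed, Step 2 applies off $W_p$, and off $W^\perp$ we have $W(gv,\xi')\subsetneq W$, so the induction hypothesis applies.

For a finite sum $G=\sum_{g\in\Gamma}c_gS(gv)$ we may therefore define
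$$\Theta(G)=Z_h(G)(U)\in E.$$
Here $U$ is any compact open subset of $(V_p\setminus0)\times\bigcap_{c_g\ne0}gO$ with $U\cap\Sigma=C$, and the result does not depend on $U$.

If the scalar by which $g$ acts on $W$ is $p$-adically close enough to $1$, then $gC=C$. In that case (9) gives
$$\Theta(gG)(gu)=\Theta(G)(u).\tag{11}$$

Let $M$ be the span of the frames with exactly $d$ lines in $W$, modulo shuffles. Let $\operatorname{res}G\in M$ be the corresponding part of $G$.

*(a) If $\operatorname{res}G=0$, then $\Theta(G)=0$.*

We have $G\equiv G_1$, where $G_1$ is the part of $G$ with fewer than $d$ lines in $W$. Take $(a',\xi')\in U$ and put $B'=B(\xi')$. Every line of $G$ in $B'$ lies in $W$.

Choose $\lambda$ nonzero on every line of $G$, and on every line of the form $B'\cap(L+L')$ with $L,L'$ occurring in $G$. Lemma 7 gives $G\equiv\sum G_1[\mathbf L]\,S(\mathbf L^\lambda)$.

Let $v'=\mathbf L^\lambda$. If $v'_i-v'_j\in B'$ with $i\neq j\le r$, then $B'\cap(L_i+L_j)$ cannot be a line, because $\lambda$ kills this vector. Hence $v'_i,v'_j\in B'$. So $W(v',\xi')$ is spanned by some of the $v'_i$ that lie in $W$, and it has dimension $<d$. By induction and (7), $Z_h(G)$ vanishes near $(a',\xi')$. This proves (a).

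Now choose a complement $H$ to $W$. Identify $\mathcal N=\operatorname{Hom}(H,W)$ with the subgroup of $\Gamma$ that is trivial on $W$. Every frame with $d$ lines in $W$ is, in a unique way, the translate by some $\nu\in\mathcal N$ of a frame whose other lines lie in $H$. Thus $M=\mathbb Q[\mathcal N]\otimes M_0$, where $M_0$ is spanned by the latter frames modulo shuffles. Write
$$\operatorname{res}S(v)=\sum_i[\nu_i]\otimes f_i,\qquad y_t=\sum_i[t\nu_i]\otimes f_i\quad(t=0,1,2,\dots).$$
Let $D_t$ be multiplication by $t$ on $W$ and the identity on $H$. Then $y_t=\operatorname{res}S(D_tv)$ for $t\ge1$.

*(b) $y_0=0$.*

The element $y_0$ is obtained from the frames of $S(v)$ with $d$ lines in $W$ by projecting their other lines to $H$. Fix lines $L\subset W$ and $\bar L\subset H$. The lines $L'$ projecting to $\bar L$ are partitioned by the planes $L+L'$, and each class consists of all lines of such a plane other than $L$.

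Sum (2) over these planes and over the lifts of the remaining letters. This shows that the coefficients of $y_0$ are unchanged when adjacent letters $L$ and $\bar L$ are exchanged. So $y_0$ is a combination of shuffles of a word in $W$ with a word in $H$. Both words are nonempty, which proves (b).

*(c) $\Theta(y_t)$ is a polynomial in $t\ge0$.*

Let $\mathcal N_0$ be the group generated by the $\nu_i$. The ring $A=\mathbb Q[\mathcal N_0]$ is Noetherian. Let $I$ be its augmentation ideal. Put $M_1=\sum_iA\otimes f_i$, a finitely generated module, and $M_2=\sum_{t\ge1}Ay_t\subset M_1$.

By (a) and (11), $\Theta$ induces an $A$-linear map $M_2\to E$. Each $[\nu]-1$ lowers the degree of a polynomial in the $W$-coordinates, so $I^{m+1}E=0$. By the Artin–Rees lemma there is a $k$ with $I^kM_1\cap M_2\subset I^{m+1}M_2$.

For every $t\ge0$, the $k$-th finite difference
$$\Delta^ky_t=\sum_i[t\nu_i]([\nu_i]-1)^k\otimes f_i$$
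lies in $I^kM_1\cap M_2$. For $t=0$ this uses (b). Hence $\Delta^k\Theta(y_t)=0$ for all $t\ge0$, which proves (c).

*Conclusion.* By (c), $\Theta(y_t)(D_tu)$ is a polynomial in $t$, and by (b) it vanishes at $t=0$. By (11) it equals $\Theta(y_1)(u)$ for the infinitely many positive integers $t$ that are $p$-adically close to $1$. It is therefore constant, and $Z_h(S(v))(U_0)=\Theta(y_1)=0$. ∎

## 7. Proofs of Theorems 1 and 2

*Proof of Theorem 1.* Let $\boldsymbol\eta$ be regular, and write $\eta_j=\rho_j\eta'_j$ with $\rho_j\in\mu_{p^\infty}$ and $1\ne\eta'_j\in\mu'$. Take the standard basis $v$ and the form $h$ with all $h(v_j)=1$.

On $U'=\{\xi:\xi(v_j)=\eta'_j\ \forall j\}$ no $v_j$ lies in $B(\xi)$, so $h(W(v,\xi))=0$. By Proposition 10, $Z_h(S(v))$ vanishes on $(V_p\setminus0)\times U'$.

Since $\pi_hS(v)=[v_1|\cdots|v_r]$, equation (10) on the line $\mathbf z=\boldsymbol\eta z$ gives
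$$Z_h(S(v))([v,\boldsymbol\eta])=\sum_{\mathbf k\text{ of weight }w}\mathrm{Li}_{\mathbf k}(\boldsymbol\eta)\prod_jn_j(u)^{k_j-1}.$$
Now test against $\phi\otimes1_{U'}$, where $\phi(x)=\rho^x\bigl(1-p^{-r}\sum_{\epsilon\in\mu_p^r}\epsilon^x\bigr)$ on $\mathbb Z_p^r$. This function vanishes on $p\mathbb Z_p^r$. Using (8) and the identity $p^{-r}\sum_\epsilon\mathrm{Li}_{\mathbf k}(\epsilon\boldsymbol\eta z)=p^{-w}\mathrm{Li}_{\mathbf k}(\boldsymbol\eta^pz^p)$, we obtain
$$\mathrm{Li}_{\mathbf k}(\boldsymbol\eta)=p^{-w}\mathrm{Li}_{\mathbf k}(\boldsymbol\eta^p)\quad\text{in }Q.$$
Choose $e\ge0$ and $f\ge1$ with $\boldsymbol\eta^{p^{e+f}}=\boldsymbol\eta^{p^e}$. Then $(1-p^{-fw})\mathrm{Li}_{\mathbf k}(\boldsymbol\eta^{p^e})=0$ in $Q$, and hence $\mathrm{Li}_{\mathbf k}(\boldsymbol\eta)=0$ in $Q$. So $\mathcal P_{w,r}\subset\mathcal L_{w,r}$. The other inclusion is Lemma 4(c). ∎

*Proof of Theorem 2.* We use the following facts from [F]. The equation $dG=\bigl(A\frac{dz}z+B\frac{dz}{z-1}\bigr)G$ has a unique Coleman solution $G_{A,B}(z)$ asymptotic to $z^A$ at $0$. The series
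$$\Phi(A,B)=G_{B,A}(1-z)^{-1}G_{A,B}(z)$$
is constant. Its coefficient of $A^{k_r-1}B\cdots A^{k_1-1}B$ is $(-1)^r\zeta_p(\mathbf k)$, and $\zeta_p(\mathbf k)\in\mathbb Q_p$.

Put $C=-A-B$. Since $\log(-1)=0$, uniqueness gives $G_{A,C}(z/(z-1))=G_{A,B}(z)$. Likewise $G_{C,A}(1/(1-z))=G_{C,B}(1/z)$. Therefore
$$\Phi(A,C)=G_{C,B}(1/z)^{-1}G_{A,B}(z).$$
Evaluate at a regular root of unity $\eta$. By (∗) and the substitution $z\mapsto\eta^{\pm1}z$, the degree $w$ coefficients of $G(\eta^{\pm1})$ lie in $\mathcal P_{w,w}=\mathcal L_{w,w}$. By Lemma 5, so do those of $\Phi$. Hence $\zeta_p(\mathbf k)\in\mathcal L_{w,w}$.

Since $\mathfrak m_{\rho\eta}=\rho^x\mathfrak m_\eta$, it follows that $\zeta_p(\mathbf k)$ is a $K$-linear combination of the integrals in the statement. These integrals and $\zeta_p(\mathbf k)$ lie in $\mathbb Q_p^{\rm ur}$. This field is linearly disjoint from $K$ over $\mathbb Q$, because the $p^n$-th cyclotomic polynomials stay irreducible over it. Applying a $\mathbb Q$-linear retraction $K\to\mathbb Q$ to the coefficients gives the second assertion. ∎

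## 8. Proof of Theorem 3

By [FKMT, §1.2], $L_{p,r}=\int f_{\mathbf s}\prod_j d\widetilde{\mathfrak m}_c(x_j)$ for $c\in\mathbb Z_p^\times$. Here, with $N_j=\sum_{i\le j}\gamma_ix_i$, the function $f_{\mathbf s}$ equals $\prod_j\langle N_j\rangle^{-s_j}\omega^{k_j}(N_j)$ where all $N_j$ are units, and is zero elsewhere. The measure is given by
$$\int(1+T)^xd\widetilde{\mathfrak m}_c=g_c(T)=\frac1T-\frac c{(1+T)^c-1}.$$

**Existence.** Put $E_c=((1+T)^c-1)/(cT)\in1+T\mathbb Z_p[[T]]$. Then $g_c=(E_c-1)/(TE_c)$, so
$$\frac{g_c(T)}{c-1}=E_c^{-1}\sum_{i\ge1}\binom{c-2}{i-1}\frac{T^{i-1}}{i(i+1)}=:\sum_{i\ge0}\beta_i(c)T^i.$$
Each $\beta_i$ is continuous on all of $\mathbb Z_p^\times$, and $|\beta_i(c)|\le i+2$.

On each coset of $q\mathbb Z_p^r$, the function $f_{\mathbf s}$ is analytic of norm at most $1$. By Amice's theorem its Mahler coefficients $f_{\mathbf m}(\mathbf s)$ decay exponentially, uniformly in $\mathbf s$. They are analytic in $\mathbf s$, being finite combinations of values of $f_{\mathbf s}$. So the series
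$$(c-1)^{-r}L_{p,r}=\sum_{\mathbf m}f_{\mathbf m}(\mathbf s)\prod_j\beta_{m_j}(c)$$
converges uniformly in $(\mathbf s,c)$. Hence the limit exists and is analytic in $\mathbf s$. It equals $\int f_{\mathbf s}\,d\beta^{\otimes r}$, where $\beta$ is the locally analytic distribution with
$$\int(1+T)^xd\beta=\sum_i\beta_i(1)T^i=\frac{(1+T)\log(1+T)-T}{T^2}.$$

**Evaluation.** Let $\mathcal A$ be the Banach space of functions analytic on the cosets of $p\mathbb Z_p^r$. By Amice's theorem there is a $\delta<1$ such that, for $|z-1|>\delta$, the rule
$$\Lambda_z\Bigl(\prod_j\binom{x_j}{m_j}\Bigr)=\prod_j\frac{z^{m_j}}{(1-z)^{m_j+1}}$$
defines a continuous functional on $\mathcal A$. For $|z|<1$ it is $f\mapsto\sum_{x\ge0}f(x)z^{n_r}$. Thus $\Lambda_z(1_{(\mathbb Z_p^r)'}\mathbf n^{-\mathbf l})=\ell_{\mathbf l}(z)$.

For $\delta<|z-1|<1$ and $f\in\mathcal A$, we claim that
$$\int z^{n_r}f\,d\beta^{\otimes r}=\Lambda_z\Bigl(\prod_j(1+x_j\partial_{x_j}+x_j\log z)f\Bigr).\tag{12}$$
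Both sides are continuous in $f$, and polynomials are dense in $\mathcal A$. So it suffices to take $r=1$ and $f=e^{tx}$ with $t$ formal. Then both sides equal
$$\frac1{1-ze^t}+\frac{(t+\log z)ze^t}{(1-ze^t)^2}.$$

The left side of (12) equals $\sum_i(z-1)^i\int\binom{n_r}{i}f\,d\beta^{\otimes r}$. This is the Amice transform of a locally analytic distribution, so it converges on the whole disc $|z-1|<1$. Taking $f=1_{(\mathbb Z_p^r)'}\mathbf n^{-\mathbf k}$ and evaluating at $z=1$ completes the proof. ∎

## References

[A] Y. Amice, Interpolation $p$-adique, *Bull. Soc. Math. France* 92 (1964).

[C] R. Coleman, Dilogarithms, regulators and $p$-adic $L$-functions, *Invent. Math.* 69 (1982).

[CRR] S. Charlton, D. Radchenko, D. Rudenko, Multiple polylogarithms and the Steinberg module, arXiv:2505.02202.

[F] H. Furusho, $p$-adic multiple zeta values I, *Invent. Math.* 155 (2004).

[Fa] K.-Y. Fan, $p$-adic multiple $L$-functions and twisted multiple Bernoulli numbers, arXiv:2607.04086.

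[FJ1] H. Furusho, D. Jarossay, $p$-adic multiple $L$-functions and cyclotomic multiple harmonic values, arXiv:1806.09600.

[FJ2] H. Furusho, D. Jarossay, $p$-adic multiple zeta values and binomial multiple harmonic sums, arXiv:2511.23255.

[FKMT] H. Furusho, Y. Komori, K. Matsumoto, H. Tsumura, Fundamentals of $p$-adic multiple $L$-functions and evaluation of their special values, arXiv:1508.07185.

[FKMT2] H. Furusho, Y. Komori, K. Matsumoto, H. Tsumura, Desingularization of multiple zeta-functions of generalized Hurwitz–Lerch type and evaluation of $p$-adic multiple $L$-functions at arbitrary integers, *RIMS Kôkyûroku Bessatsu* B68 (2017).

[J] D. Jarossay, Pro-unipotent harmonic actions and a computation of $p$-adic cyclotomic multiple zeta values, arXiv:1501.04893.

[KRS] A. Kupers, D. Rudenko, I. Sierra, The Goncharov Lie coalgebra of a field, arXiv:2606.23863.

[R] C. Reutenauer, *Free Lie Algebras*, Oxford University Press, 1993.
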